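\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KL}{\mathrm{KL}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the list decodability of quasi-cyclic, Wozencraft and Toeplitz codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Random quasi-cyclic, Wozencraft and Toeplitz codes have short descriptions and fast encoders, and they have long been known to match the distance of random linear codes. Their list decodability has been much less clear, because linearly independent messages need not have independent encodings. We show that random quasi-cyclic codes of constant index achieve list decoding capacity over every finite field and at every radius. They attain the same list size as random linear codes, at a cost in rate of the list size divided by the index. We then show that the Wozencraft ensemble, in any basis, is list decodable up to radius $(1-1/q)(1-\eps)$ at rate $\tilde\Omega(\eps^2/\log q)$, with lists of size $\tilde O(1/\eps^2)$, and that the same holds for random Toeplitz codes. For fixed $q$, both parameters are optimal up to powers of $\log(1/\eps)$. Up to these factors, this answers a question of Wootters (2013). The best constant rate known before was the $\Omega(\eps^4)$ of the Johnson bound.
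\end{abstract}

\section{Introduction}

A code $\mathcal C\subseteq\F_q^n$ is \emph{$(\rho,L)$-list decodable} if every Hamming ball of relative radius $\rho$ holds at most $L$ codewords. With bounded lists, the rate can approach but not exceed the \emph{capacity} $1-H_q(\rho)$, where $H_q$ is the $q$-ary entropy function. Uniformly random linear codes approach this rate, and their list size is now known almost exactly.

A uniformly random linear code takes order $n^2$ symbols to describe. For minimum distance, much smaller ensembles do equally well. A \emph{quasi-cyclic} code of index $r$ has a generator matrix made of circulant blocks, with $r$ blocks in each row. A \emph{Wozencraft} code maps $x\in\F_{q^k}$ to $(x,\alpha_2x,\dots,\alpha_rx)$. A \emph{Toeplitz} code has a Toeplitz generator matrix. Each takes $O(n)$ symbols to describe when the number of blocks is fixed, and each is encoded by polynomial multiplication. All three are classical sources of codes on the Gilbert--Varshamov bound \cite{Mas,CPW,Wel,Kas}.

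Distance concerns one codeword at a time, while list decoding concerns many at once. In these ensembles a constant number of codewords typically determines the whole code, so the usual union bound over lists breaks down. We show that the codes are nevertheless about as list decodable as random linear codes.

\subsection{Related work}

At rate $1-H_q(\rho)-\delta$, a random linear code has list size $O_{q,\rho}(1/\delta)$ \cite{GHK}. The sharp value $H_q(\rho)/\delta+O(1)$ was obtained for $q=2$ by Li and Wootters \cite{LW}, and recently for all $q$ by Yuan and Zhu \cite{YZ} and by Silas \cite{Sil}. For large error rates, Wootters proved the following, removing logarithmic factors from a result of Cheraghchi, Guruswami and Velingker \cite{CGV}.

\begin{theorem}[\cite{Woo}]\label{thm:woo}
A random linear code over $\F_q$, of some rate $\Omega(\eps^2/\log q)$, is $((1-1/q)(1-\eps),O(1/\eps^2))$-list decodable with probability $1-o(1)$.
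\end{theorem}

For the Wozencraft ensemble, her method gives only the vanishing rate $\eps^2/k$, while the Johnson bound gives rate of order $\eps^4$. She asked whether her argument could be adapted to give constant rate for this ensemble or for others \cite[Section 5]{Woo}.

Since then, list decodability has been transferred from random linear codes to LDPC codes \cite{MRRSW}, to puncturings of low-bias codes \cite{GM}, and to an extension of the Wozencraft ensemble in which multipliers are replaced by linearized polynomials \cite{MRSY}. These proofs rest on \emph{local similarity}: a few independent vectors are hardly more likely to lie in the code than in a random linear code. The ensembles considered here are far from having this property. A quasi-cyclic code that contains a word also contains all of its shifts.

\subsection{Our contributions}

Our first theorem says that cyclic symmetry costs at most $L$ rows of blocks in the generator matrix. The ensembles are defined precisely in Section~\ref{sec:prelim}.

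\begin{theorem}\label{thm:qc}
Fix $q,\rho,L$ and $R^*<1$ such that a random linear code of rate $R^*$ is $(\rho,L)$-list decodable with probability $1-o(1)$. Let $\gamma>0$ and
\[ \frac{a+L}{r}+\gamma<R^*. \]
For every $b\ge1$, the code generated by an $a\times r$ array of independent random $b\times b$ circulants has rate $a/r$ and is $(\rho,L)$-list decodable, except with probability $Cq^{-\gamma r/2}$. Here $C$ depends only on $q,L,\gamma$.

If $a,r$ are fixed and $b\to\infty$ is coprime to $q$, then a specified quasi-cyclic subcode, the \emph{trimmed} code, has rate $a/r-O(b^{-1/2})$ and is $(\rho,L)$-list decodable with probability $1-o(1)$.
\end{theorem}

\begin{cor}\label{cor:cap}
Fix $q$ and $\rho\in(0,1-1/q)$, and let $\delta>0$ be small enough. For every sufficiently large fixed index $r$ and every $a\le(1-H_q(\rho)-\delta)r$, the trimmed code is $(\rho,\lfloor H_q(\rho)/\delta\rfloor+1)$-list decodable with probability $1-o(1)$. Index $O(1/\delta^2)$ suffices for list size $\lfloor 2H_q(\rho)/\delta\rfloor+1$.
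\end{cor}

To our knowledge, it was not known before that random quasi-cyclic codes achieve capacity with any constant list size. The same transfer holds for list recovery and for other groups of symmetries (Section~\ref{sec:gen}).

The Wozencraft ensemble has a single row of blocks. With $a=1$ and $L\approx1/\eps^2$, a loss of $L$ rows leaves rate $\eps^4$, which is no better than the Johnson bound. Our second theorem reduces this loss to logarithmic factors.

\begin{theorem}\label{thm:woz}
There is an absolute constant $C$ with the following property. Fix $q$, $\eps\in(0,1/2)$ and an integer
\[ r\ge C\,\frac{\log q\cdot\log^5(1/\eps)}{\eps^2}. \]
As $k\to\infty$, a random Wozencraft code of dimension $k$ and rate $1/r$, written in any fixed basis of $\F_{q^k}$, is
\[ \left((1-1/q)(1-\eps),\ C\,\frac{\log(1/\eps)}{\eps^2}\right)\text{-list decodable} \]
with probability $1-o(1)$. The same is true of a random Toeplitz code of dimension $k$ and length $rk$.
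\end{theorem}

For fixed $q$, every family of positive rate with bounded lists at this radius has rate $O(\eps^2)$ and list size $\Omega(1/\eps^2)$ \cite{GV}. So both exponents are optimal. A Wozencraft code uses fewer than $n$ random symbols, whereas the locally similar ensembles of \cite{MRSY} use order $Ln$. Like Theorem~\ref{thm:woo}, our results are combinatorial and give no decoding algorithm.

\subsection{Our approach}

For Theorem~\ref{thm:qc}, we classify a tuple of messages by the dimension of the module it generates. Small modules are few, and on large modules a bad pattern is unlikely. Arguments of this kind are known for a single word of low weight; see Piret \cite{Pir} and Bazzi and Mitter \cite{BM}. For a tuple, successive coordinates contribute varying amounts of fresh randomness. We handle this by passing to a \emph{minimal} subcode of low entropy, all of whose conditional entropies are then low as well. The entropy condition itself comes from \cite{MRRSW}.

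The loss of $L$ rows is the price of listing all algebraic relations among $L$ messages. For Theorem~\ref{thm:woz}, we list only the \emph{short} relations. There are far fewer of these, and they determine the low moments of the statistic that we need to control. The main technical step is a tail bound for that statistic which holds whatever the short relations are. It combines sampling at several scales, in the spirit of \cite{RV,HR}, with conditioning on random observations, as in the pinning lemma of \cite{Mon,RT}.

\subsection{Organization}

Section~\ref{sec:prelim} defines the ensembles, and Section~\ref{sec:suff} gives two sufficient conditions for list decodability. Sections~\ref{sec:qc} and~\ref{sec:woz}, which are independent of each other, prove Theorems~\ref{thm:qc} and~\ref{thm:woz}. Section~\ref{sec:gen} contains generalizations.

\section{Definitions and Preliminaries}\label{sec:prelim}

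Entropy $H$ is measured in base $q$, and relative entropy $\KL$ in nats. We fix a nontrivial additive character $\psi$ of $\F_q$ and write $t_+=\max(t,0)$. The constants $C_1,C_2,\dots$ are absolute and at least $1$. Dimensions and linear functionals are over $\F_q$ unless stated otherwise.

Each of our codes has $r$ blocks of length $b$, so $n=rb$. Up to the order of the coordinates, a message $x$ in a space $\cX$ is encoded as
\begin{equation}\label{eq:enc}
 c(x)=\big(\phi_j(\beta_ix)\big)_{1\le j\le r,\ 0\le i<b},
\end{equation}
where the $\beta_i$ are fixed multipliers and the $\phi_j$ are linear functionals.

\paragraph{Quasi-cyclic codes.}
Let $\cR=\F_q[z]/(z^b-1)$ and let $G\in\cR^{a\times r}$ be uniform. For a nonzero ideal $I$, we take $\cX=I^a$ and encode $x$ as $xG$. This is \eqref{eq:enc} with $\beta_i=z^i$ and with $\phi_j(x)$ the constant coefficient of $(xG)_j$. The constant coefficient of a product is a nondegenerate pairing on $\cR$. Hence the $\phi_j$ are independent and uniform.

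Let $d$ be the least dimension of a nonzero ideal inside $I$. Every nonzero submodule of $\cX$ has dimension at least $d$, as one sees by projecting to a coordinate. The full code has $I=\cR$.

For $b$ coprime to $q$, the \emph{trimmed} code has $I=(g)$, where $g$ is the product of the irreducible factors of $z^b-1$ of degree at most $\frac12\log_qb$. These factors are distinct, and those of degree $e$ have total degree at most $q^e$. So $\deg g\le2\sqrt b$ and $d>\frac12\log_qb$.

\paragraph{Wozencraft codes.}
Here $b=k$ and $\cX=\F_{q^k}$. The coordinates of $y$ in a given basis are $\mathrm{Tr}(\beta_iy)$, where $(\beta_i)$ is the dual basis. Thus $\phi_j(y)=\mathrm{Tr}(\alpha_jy)$, with $\alpha_1=1$ and $\alpha_2,\dots,\alpha_r$ independent and uniform. The functionals $\phi_2,\dots,\phi_r$ are independent and uniform.

\paragraph{Toeplitz codes.}
Reversing the rows of a random $k\times rk$ Toeplitz matrix gives the matrix $(g_{i+t})_{i,t}$, with independent uniform $g_0,g_1,\ldots\in\F_q$. This is \eqref{eq:enc} with $b=k$, with $\cX\subset\F_q(z)$ the polynomials of degree less than $k$, with $\beta_i=z^i$, and with $\phi_j(z^t)=g_{(j-1)k+t}$ for $0\le t\le2k-2$. The $\phi_j$ with odd $j$ are independent and uniform, and so are those with even $j$. Each nonzero message has a uniform encoding, so $c$ is injective except with probability $q^{k-n}$.

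\section{Sufficient conditions for list decodability}\label{sec:suff}

The \emph{type} of a $v$-tuple of words is the distribution on $\F_q^v$ of their entries at a uniformly random position. For a subspace $V\subseteq\cX$, let $\tau_V$ be the distribution of the functional $x\mapsto\phi_j(\beta_ix)$ on $V$, for uniform $(j,i)$. In a basis of $V$, this is the type of the encoded basis. Write $H(V)=H(\tau_V)$.

We use one half of the threshold theorem of Mosheiff, Resch, Ron-Zewi, Silas and Wootters \cite{MRRSW}.
\begin{quote}
Let $\tau$ be a distribution on $\F_q^v$ with rational probabilities. Suppose that
\[ H(A\tau)>(1-R)\dim\operatorname{span}\operatorname{supp}(A\tau) \]
for every linear image $A\tau$ that is not concentrated at $0$. Then, along lengths that clear the denominators, a random linear code of rate $R$ contains a tuple of type $\tau$ with probability $1-o(1)$.
\end{quote}

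\begin{lemma}\label{lem:entsuff}
Let $\rho,L,R^*$ be as in Theorem~\ref{thm:qc}, and let $R'<R^*$. Suppose that
\begin{equation}\label{eq:star}
 H(V)\ge(1-R')\dim V\qquad\text{for all }V\subseteq\cX\text{ with }\dim V\le L.
\end{equation}
Then $c$ is injective and its image is $(\rho,L)$-list decodable.
\end{lemma}
\begin{proof}
The case $\dim V=1$ gives injectivity. Suppose that $L+1$ codewords lie in a ball of radius $\rho$. After a translation one of them is $0$. Let $\tau$ be the type of the other $L$.

A linear image of $\tau$ is the type of some linear combinations of these words. If the corresponding messages span $V$, the image has entropy $H(V)$, and its support spans a space of dimension $\dim V$. So \eqref{eq:star} gives the hypothesis above with $R=R^*$. A random linear code of rate $R^*$ and length $tn$ therefore contains a tuple of type $\tau$, with probability tending to $1$ as $t\to\infty$. Such a tuple is a coordinate permutation of our tuple repeated $t$ times. Together with $0$, it gives $L+1$ distinct codewords in a ball of radius $\rho$. This contradicts the choice of $R^*$.
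\end{proof}

The second condition is a blockwise form of Wootters's $\ell_1$ criterion \cite{Woo}. For a nonempty set $A\subseteq\cX$, put
\[ Z_j(A)=\sum_{i<b}\Big|\frac1{|A|}\sum_{x\in A}\psi(\phi_j(\beta_ix))\Big|^2,\qquad Y_j(A)=\sqrt{Z_j(A)/b}\in[0,1]. \]
If $A$ is the disjoint union of sets $A_g$, the triangle inequality gives
\begin{equation}\label{eq:convex}
 Y_j(A)\le\sum_g\frac{|A_g|}{|A|}Y_j(A_g).
\end{equation}

\begin{lemma}\label{lem:l1}
If $\sum_jY_j(\Lambda)<\eps r$ for every $\Lambda\subseteq\cX$ of size $L$, then the code is $((1-1/q)(1-\eps),L-1)$-list decodable.
\end{lemma}
\begin{proof}
Suppose that $|\Lambda|=L$ and that $c(x)$ is within this radius of $w$ for every $x\in\Lambda$. The average of $\psi(t(c(x)_{j,i}-w_{j,i}))$ over $t\in\F_q^*$ and all $(j,i)$ equals $1-\frac q{q-1}\Delta$, where $\Delta$ is the relative distance from $c(x)$ to $w$. This is at least $\eps$. Average over $x\in\Lambda$ and apply Cauchy--Schwarz in each block. We get $\sum_jY_j(t\Lambda)\ge\eps r$ for some $t\ne0$, a contradiction.
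\end{proof}

\section{A random quasi-cyclic code is list decodable}\label{sec:qc}

\begin{proposition}\label{prop:ent}
Let $R'=(a+L)/r+\gamma<1$. A random quasi-cyclic code with message space $I^a$ satisfies \eqref{eq:star} except with probability $C(q,L,\gamma)\,q^{-\gamma rd/2}$.
\end{proposition}

Call $V$ \emph{critical} if $H(V)<(1-R')\dim V$ and no proper subspace of $V$ satisfies this inequality. If \eqref{eq:star} fails, there is a nonzero critical $V$ with $\dim V\le L$.

For a distribution $\tau$ on the dual space $V^*$ and a subspace $V'\subseteq V$, let $H(\tau\mid V')$ be the entropy of a sample from $\tau$ given its restriction to $V'$. This is a continuous concave function of $\tau$. If $V$ is critical, then for \emph{every} $V'\subseteq V$,
\begin{equation}\label{eq:crit}
 H(\tau_V\mid V')=H(V)-H(V')\le(1-R')\dim(V/V').
\end{equation}

\begin{lemma}\label{lem:prob}
Fix $V\subseteq\cX$ with $1\le\dim V\le L$, and let $M=\cR V$. Then $V$ is critical with probability at most $C(q,L,\gamma)\,q^{-(R'-\gamma/2)r\dim M}$.
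\end{lemma}
\begin{proof}
Partition the simplex of distributions on $V^*$ into convex cells, on each of which every function $H(\cdot\mid V')$ varies by at most $\gamma/2$. By uniform continuity, $C(q,L,\gamma)$ cells suffice. Fix one cell. Let $\cB$ be the set of tuples $(\phi_j|_M)_j\in(M^*)^r$ for which $V$ is critical and $\tau_V$ lies in this cell. It suffices to show that
\begin{equation}\label{eq:B}
 \log_q|\cB|\le(1-R'+\gamma/2)\,r\dim M.
\end{equation}

Assume $\cB\neq\emptyset$, and let $(\Phi_j)_j$ be uniform in $\cB$. Shifting all blocks at once does not change $\tau_V$, so it preserves $\cB$. Hence the distribution $\tau_j$ of the functional $x\mapsto\Phi_j(\beta_sx)$ on $V$ does not depend on $s$. The average $\bar\tau=\frac1r\sum_j\tau_j$ is the mean of $\tau_V$ over $\cB$, so it lies in the cell. By \eqref{eq:crit},
\[ H(\bar\tau\mid V')\le(1-R'+\gamma/2)\dim(V/V')\qquad\text{for all }V'\subseteq V, \]
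since the case $V'=V$ is trivial.

Put $W_s=\sum_{i<s}\beta_iV$ and $V_s=\{x\in V:\beta_sx\in W_s\}$. Then $W_b=M$ and $\dim W_{s+1}-\dim W_s=\dim(V/V_s)$. Reveal $\Phi_j$ on $\beta_0V,\beta_1V,\dots$ in turn. Before step $s$, its values on $\beta_sV_s$ are already known. The chain rule and concavity give
\[ \log_q|\cB|\le\sum_jH(\Phi_j)\le\sum_j\sum_{s<b}H(\tau_j\mid V_s)\le r\sum_{s<b}H(\bar\tau\mid V_s). \]
Since $\sum_s\dim(V/V_s)=\dim M$, this proves \eqref{eq:B}.
\end{proof}

\begin{lemma}\label{lem:count}
At most $4q^{(a+v)u}$ tuples $(x_1,\dots,x_v)\in(\cR^a)^v$ generate a module of dimension $u$.
\end{lemma}
\begin{proof}
Such a tuple is a homomorphism $\F_q[z]^v\to\cR^a$ whose kernel has codimension $u$. The kernel has a unique basis in Hermite normal form. This is a triangular matrix with monic diagonal entries of degrees $u_1,\dots,u_v$ summing to $u$, in which the $j-1$ entries above the $j$th diagonal entry have degree less than $u_j$. The number of kernels is thus at most
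\[ \sum_{u_1+\dots+u_v=u}q^{\sum_jju_j}\le q^{vu}\prod_{i\ge1}(1-q^{-i})^{-1}\le4q^{vu}. \]
A homomorphism from the quotient to $\cR$ is determined by its constant coefficient, which is a linear functional on a space of dimension $u$. So each kernel comes from at most $q^{au}$ tuples.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ent}]
Represent each subspace of dimension at most $L$ by a spanning $L$-tuple. By the two lemmas, the probability that some such subspace is critical is at most
\[ 4C(q,L,\gamma)\sum_{u\ge d}q^{(a+L)u-(R'-\gamma/2)ru}=4C(q,L,\gamma)\sum_{u\ge d}q^{-\gamma ru/2}. \]
The last sum is at most $q^{-\gamma rd/2}/(1-q^{-\gamma/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
Combine Proposition~\ref{prop:ent} with Lemma~\ref{lem:entsuff}. Use $d\ge1$ for the full code and $d>\frac12\log_qb$ for the trimmed code.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
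Let $h=H_q(\rho)$. Silas \cite{Sil} shows that for all small enough $\delta'>0$, a random linear code of rate $1-h-\delta'$ is $(\rho,\lfloor h/\delta'\rfloor+1)$-list decodable with probability $1-o(1)$. For the first claim, choose $\delta'<\delta$ with $\lfloor h/\delta'\rfloor=\lfloor h/\delta\rfloor$. For the second, choose $\delta'=\delta/2$. In both cases Theorem~\ref{thm:qc} applies once $r>(\lfloor h/\delta'\rfloor+1)/(\delta-\delta')$.
\end{proof}

\section{Wozencraft and Toeplitz codes are list decodable}\label{sec:woz}

In this section $K$ is any field containing $\F_q$, and $\cX\subseteq K$ is an $\F_q$-subspace of dimension $k$. The elements $\beta_0,\dots,\beta_{k-1}\in K$ are linearly independent over $\F_q$. Until the proof of Theorem~\ref{thm:woz}, $\phi_1,\dots,\phi_r$ are independent uniform functionals on $\sum_i\beta_i\cX$. We fix $q$, $r$ and $L=2^\lambda$ with $\lambda\ge1$, and let $k\to\infty$.

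\begin{proposition}\label{prop:blocks}
With probability $1-o(1)$, the following holds for every $s\le\lambda$ and every $\Lambda\subseteq\cX$ of size $2^s$. At most $C_4\,2^s\lambda^4\ln q$ blocks $j$ have $Y_j(\Lambda)>C_3\sqrt{\lambda/2^s}$.
\end{proposition}

To see what is needed, suppose that the short relations leave a list with $m$ degrees of freedom over $K$. There are then about $q^{km}$ lists to consider. A union bound over about $L$ blocks requires each block to be exceptional with probability roughly $e^{-km/L}$. The next lemma provides this, up to logarithms.

\subsection{A tail bound}

\begin{lemma}\label{lem:tail}
Let $M$ be a finite-dimensional $\F_q$-space, and let $w_{i,x}\in M$, where $0\le i<k$ and $x$ ranges over a set of size $N\le L$. Let $m\ge1$. Suppose that every subspace $W\subseteq M$ satisfies
\begin{equation}\label{eq:pi}
 \pi(W):=\frac1{N^2}\#\{(i,x,y):w_{i,x}-w_{i,y}\in W\}\le\frac kN+\frac{2\dim W}m.
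\end{equation}
For uniform $\phi\in M^*$, let $Z=\sum_i|\frac1N\sum_x\psi(\phi(w_{i,x}))|^2$. Then for every integer $\ell\ge1$,
\[ (\EE Z^\ell)^{1/\ell}\le\frac{8k}N+\frac{C_1\lambda^4\ell}m. \]
\end{lemma}

We use two tools. The first is that, for any distributions $\mu,\nu$ and any real function $X$,
\begin{equation}\label{eq:hell}
 (\EE_\mu X-\EE_\nu X)^2\le2\,(\EE_\mu X^2+\EE_\nu X^2)\,\KL(\mu\|\nu).
\end{equation}
To prove it, write $\mu-\nu=(\sqrt\mu-\sqrt\nu)(\sqrt\mu+\sqrt\nu)$, apply Cauchy--Schwarz, and use the standard bound $\sum(\sqrt\mu-\sqrt\nu)^2\le\KL(\mu\|\nu)$. The second tool is an unbiased estimator that uses few samples on average and has a small second moment.

\begin{lemma}\label{lem:est}
There is a randomized procedure which takes independent samples of a complex random variable $\zeta$, with $|\zeta|\le1$ and unknown mean $\theta$, and outputs a real number $X$ with
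\[ \EE X=|\theta|^2,\qquad\EE X^2\le76\,(|\theta|^2+1/L). \]
The number of samples is chosen before any sample is seen. Its expectation is at most $\Gamma=O(\lambda^2)$.
\end{lemma}
\begin{proof}
Let $t$ range over $1,2,4,\dots,L$, and let $\sigma=\lceil4\ln(4L^3)\rceil$. Consider three independent streams of samples. Let $\hat\theta_t$ be the mean of the first $\sigma t$ samples of the first stream. Let $\theta'_t$ and $\theta''_t$ be the means of the first $t$ samples of the other two. Let $t^*$ be the least $t$ with $|\hat\theta_t|\ge2/\sqrt t$, or $L$ if there is none.

The procedure picks level $t$ with probability $1/(2t)$ and outputs
\[ X=2t\,\mathbf 1[t^*=t]\,\operatorname{Re}\big(\theta'_t\,\overline{\theta''_t}\big). \]
With the remaining probability it outputs $0$. Level $t$ needs $(\sigma+2)t$ samples, so we may take $\Gamma=(\lambda+1)(\sigma+2)/2$. By independence, $\EE X=|\theta|^2$ and
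\[ \EE X^2\le\EE\big[2t^*(|\theta|^2+1/t^*)^2\big]\le4\,\EE\big[t^*|\theta|^4+1/t^*\big]. \]

By Hoeffding's inequality, $|\hat\theta_t-\theta|\le1/\sqrt t$ for all $t$, except with probability $4Le^{-\sigma/4}\le L^{-2}$. On this event $t^*|\theta|^2\le18$, since either $t^*=1$ or the threshold was not reached at level $t^*/2$. Also $1/t^*\le|\theta|^2$ unless $t^*=L$. Therefore
\[ \EE X^2\le4(19|\theta|^2+1/L)+4(L+1)/L^2\le76(|\theta|^2+1/L).\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\mu$ be any distribution on $M^*$, and let $D$ be its relative entropy with respect to the uniform distribution. Put $z_0=k/N$. We will show that
\begin{equation}\label{eq:transport}
 \EE_\mu Z\le8z_0+BD,\qquad\text{where }B=C_1\lambda^4/m.
\end{equation}
Taking $\mu$ proportional to $e^{Z/B}$ then gives $\EE e^{(Z-8z_0)/B}\le1$ for uniform $\phi$. Hence $\EE(Z-8z_0)_+^\ell\le B^\ell\ell!$, which implies the lemma.

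Let $W\subseteq M$ be a subspace. For each $i$, sort the indices $x$ into classes $P$ according to the coset $w_{i,x}+W$. Choose a representative $x_P$ of each class. Let $\theta_{i,P}$ be the average of $\psi(\phi(w_{i,x}-w_{i,x_P}))$ over $x\in P$, and define
\[ Z_W=\sum_{i,P}\frac{|P|^2}{N^2}|\theta_{i,P}|^2=\frac1{N^2}\sum_{(i,x,y):\,w_{i,x}-w_{i,y}\in W}\psi(\phi(w_{i,x}-w_{i,y})). \]
Then $Z_M=Z$ and $0\le Z_W\le\pi(W)\le k$. The second expression shows that, for $W'\subseteq W$ and uniform $\phi$, the conditional expectation of $Z_W$ given $\phi|_{W'}$ is $Z_{W'}$.

\emph{One step.} Fix $W$ and write $\pi=\pi(W)$. We construct a random subspace $W'\subseteq W$, independent of $\phi$, such that
\begin{equation}\label{eq:step}
 \EE\,\pi(W')\le z_0+\frac\pi2\qquad\text{and}\qquad\sqrt{z+z_0}\le\sqrt{z'+z_0}+\sqrt{\frac{608\,\Gamma D}m},
\end{equation}
where $z=\EE_\mu Z_W$ and $z'=\EE_{W'}\EE_\mu Z_{W'}$.

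A \emph{probe} picks $(i,P)$ with probability $|P|^2/(N^2\pi)$. It then runs Lemma~\ref{lem:est} on $\zeta=\psi(\phi(w_{i,x}-w_{i,x_P}))$, with $x$ uniform in $P$. None of these random choices depends on $\phi$. So a probe consists of a random subspace $S\subseteq W$, spanned by the sampled vectors, and a function $X$ of $\phi|_S$. We have $\EE\dim S\le\Gamma$, and for each fixed $\phi$,
\begin{equation}\label{eq:probe}
 \EE X=Z_W/\pi,\qquad\EE X^2\le76\,(Z_W/\pi+1/L).
\end{equation}

Draw $p=\lceil m\pi/(4\Gamma)\rceil$ independent probes, and let $W_s=S_1+\dots+S_s$. Choose $s$ uniformly from $\{0,\dots,p-1\}$ and set $W'=W_s$. Then $\EE\dim W'\le m\pi/4$, so \eqref{eq:pi} gives the first part of \eqref{eq:step}.

Let $D_s$ be the relative entropy of $\phi|_{W_s}$, for $\phi\sim\mu$, with respect to the uniform distribution. Then $0=D_0\le\dots\le D_p\le D$, so $\EE(D_{s+1}-D_s)\le D/p$. Compare two experiments which use the same probes and the same $s$. In the first, $\phi\sim\mu$. In the second, $\phi|_{W'}$ is distributed as under $\mu$ and is then extended uniformly to $M$. By the chain rule, the relative entropy between the two joint laws of the probes, $s$ and $\phi|_{W_{s+1}}$ equals $\EE(D_{s+1}-D_s)$.

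Let $X$ be the output of probe $s+1$. In both experiments, the choices of this probe are independent of $(W',\phi)$. The mean of $Z_W$ is $z$ in the first experiment and $z'$ in the second. So \eqref{eq:hell} and \eqref{eq:probe}, together with $\pi/L\le z_0$, give
\[ (z-z')^2\le\frac{152\,\pi D}p\,(z+z'+2z_0)\le\frac{608\,\Gamma D}m\big(\sqrt{z+z_0}+\sqrt{z'+z_0}\big)^2. \]
Dividing by the last factor proves the second part of \eqref{eq:step}.

\emph{Iteration.} Start from $W=M$ and apply this step $\lambda$ times. By Minkowski's inequality, the second part of \eqref{eq:step} remains true after $z$ and $z'$ are averaged over a random $W$. The final subspace has $\EE\,\pi\le2z_0+k/L\le3z_0$. Since $Z_W\le\pi(W)$, we obtain
\[ \sqrt{\EE_\mu Z}\le2\sqrt{z_0}+\lambda\sqrt{608\,\Gamma D/m}. \]
Squaring and using $\Gamma=O(\lambda^2)$ gives \eqref{eq:transport}.
\end{proof}

\subsection{Short relations}

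For a finite set $\Lambda\subseteq\cX$, let $(e_x)_{x\in\Lambda}$ be the standard basis of $K^\Lambda$. A \emph{relation of length $\ell$} is a vector
\[ \sum_{t=1}^\ell\beta_{i_t}(e_{x_t}-e_{y_t})\qquad\text{such that}\qquad\sum_{t=1}^\ell\beta_{i_t}(x_t-y_t)=0\ \text{ in }K. \]
We allow $x_t=y_t$. Let $U_\ell$ be the $K$-span of these vectors, and let $\bar e_x$ be the image of $e_x$ in $K^\Lambda/U_\ell$. The $K$-linear map $e_x\mapsto x$ vanishes on $U_\ell$, so the $\bar e_x$ are distinct. The \emph{$\ell$-rank} of $A\subseteq\Lambda$ is the rank over $K$ of $(\bar e_x)_{x\in A}$. We call $A$ \emph{$\ell$-independent} if this rank equals $|A|$.

\begin{lemma}\label{lem:moment}
Let $|\Lambda|\le L$, and let $A\subseteq\Lambda$ be a nonempty disjoint union of $\ell$-independent sets of size $m$. Then
\[ \big(\EE Z_j(A)^\ell\big)^{1/\ell}\le\frac{8k}{|A|}+\frac{C_1\lambda^4\ell}m. \]
\end{lemma}
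\begin{proof}
Let $N=|A|$ and $w_{i,x}=\beta_i\bar e_x$ for $x\in A$. Let $M$ be the $\F_q$-span of these vectors, and let $Z$ be as in Lemma~\ref{lem:tail}. By orthogonality of characters, $N^{2\ell}\,\EE Z_j(A)^\ell$ counts the sequences $(i_t,x_t,y_t)_{t\le\ell}$, with $x_t,y_t\in A$, for which $\sum_t\beta_{i_t}(x_t-y_t)=0$. Similarly, $N^{2\ell}\,\EE Z^\ell$ counts those for which $\sum_t\beta_{i_t}(\bar e_{x_t}-\bar e_{y_t})=0$. By the definition of $U_\ell$, the two conditions are equivalent. So the moments are equal, and it remains to check \eqref{eq:pi}.

Fix $y\in A$ and one of the $N/m$ independent sets $J$. The vectors $\bar e_x-\bar e_y$, for $x\in J\setminus\{y\}$, are nonzero. Some $m-1$ of them are linearly independent over $K$, because $(\bar e_x)_{x\in J}$ has rank at least $m-1$ modulo $\bar e_y$. So they split into at most two $K$-independent families. As the $\beta_i$ are independent over $\F_q$, the vectors $\beta_i(\bar e_x-\bar e_y)$ split into at most two $\F_q$-independent families. Hence at most $2\dim W$ of them lie in any subspace $W$. Summing over $y$ and $J$, and adding the $kN$ triples with $x=y$, gives \eqref{eq:pi}.
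\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Fix $s\le\lambda$. Put $T=2^s$, $\kappa=\lfloor k/(T\lambda^3)\rfloor$ and $\ell_g=2^g\kappa$. For large $k$ we have $\kappa\ge k/(2T\lambda^3)$.

\emph{Splitting a list.} Let $|\Lambda|=T$. For $g=s,s-1,\dots,0$ in turn, remove $\ell_g$-independent sets of size $2^g$ from the remaining elements for as long as possible. Let $A_g$ be the union of the sets removed at stage $g$. Independence always refers to the relations of the original list $\Lambda$.

Every vector in $U_\ell$ has coordinate sum zero, so singletons are independent. Thus the $A_g$ partition $\Lambda$. Moreover, $A_g$ has $\ell_{g+1}$-rank less than $2^{g+1}$. This is trivial for $g=s$, and otherwise holds because stage $g+1$ has ended. Let $\mathcal A_g$ be the family of nonempty sets that arise as $A_g$ for some $\Lambda$. It does not depend on the $\phi_j$.

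\emph{Counting the pieces.} Label $\Lambda$ by $1,\dots,T$, and write $\ell=\ell_{g+1}$. A relation of length $\ell$ is given by a multiset of $\ell$ triples, chosen from $kT^2$ possible triples. The number of such multisets is at most
\[ \big(e(kT^2+\ell)/\ell\big)^\ell\le\big(e(2T^3\lambda^3+1)\big)^\ell=e^{O(\lambda\ell)}. \]
The space $U_\ell$ is spanned by $T$ relations, so there are $e^{O(T\lambda\ell)}$ possibilities for it. Given $U_\ell$ and the labels of $A_g$, choose a maximal $\ell$-independent subset of these labels. The corresponding messages determine all of $A_g$, because $\bar e_x\mapsto x$ is $K$-linear. Therefore
\[ \ln|\mathcal A_g|\le O(T\lambda\ell_g)+T\ln2+2^{g+1}k\ln q\le C_2\,\ell_g\,T\lambda^3\ln q. \]

\emph{The union bound.} Call block $j$ \emph{bad} for $A\in\mathcal A_g$ if
\[ Z_j(A)>e\left(\frac{8k}{|A|}+\frac{C_1\lambda k}T\right). \]
Apply Lemma~\ref{lem:moment} with $\ell=\ell_g$ and $m=2^g$, and then Markov's inequality. Each block is bad with probability at most $e^{-\ell_g}$, independently of the others. Let $t=\lceil C_2T\lambda^3\ln q\rceil+1$. The probability that some $A\in\mathcal A_g$ has $t$ bad blocks is at most
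\[ |\mathcal A_g|\,2^re^{-t\ell_g}\le2^re^{-\kappa}=o(1). \]
There are boundedly many pairs $(s,g)$, so with probability $1-o(1)$ this happens for none of them.

In that case, for each $\Lambda$, at most $(s+1)t\le C_4T\lambda^4\ln q$ blocks are bad for one of its pieces. In every other block, \eqref{eq:convex} and Jensen's inequality give
\[ Y_j(\Lambda)^2\le\sum_{g:\,A_g\ne\emptyset}\frac{|A_g|}T\cdot e\left(\frac8{|A_g|}+\frac{C_1\lambda}T\right)\le\frac{C_3^2\lambda}T.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:woz}]
First consider independent blocks for which the conclusion of Proposition~\ref{prop:blocks} holds. Put
\[ h_s=C_3\sqrt{\lambda/2^s},\qquad E_s=\max_{|\Lambda|=2^s}\sum_j\big(Y_j(\Lambda)-h_s\big)_+. \]
Then $E_0=0$, since $h_0\ge1$. For any real $Y$,
\[ (Y-h_s)_+\le h_{s-1}\mathbf 1[Y>h_s]+(Y-h_{s-1})_+. \]
Split a list of size $2^s$ into two halves, and bound the last term using \eqref{eq:convex} and convexity. This gives $E_s\le h_{s-1}C_42^s\lambda^4\ln q+E_{s-1}$. Summing the geometric series,
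\[ E_\lambda\le E:=5C_4\,h_\lambda L\lambda^4\ln q. \]

For a Wozencraft code, apply this to blocks $2,\dots,r$. The first block contributes at most $1\le E$. For a Toeplitz code, apply it separately to the odd and the even blocks. In both cases, with probability $1-o(1)$, every list of size $L$ satisfies
\[ \sum_jY_j(\Lambda)\le rh_\lambda+2E\le2rh_\lambda, \]
provided that $r\ge10C_4L\lambda^4\ln q$.

Choose the least $\lambda\ge1$ with $2h_\lambda<\eps$. Then $\lambda=O(\log(1/\eps))$ and $L=O(\eps^{-2}\log(1/\eps))$. So the condition on $r$ follows from the hypothesis of the theorem, and Lemma~\ref{lem:l1} completes the proof.
\end{proof}

\section{Generalizations}\label{sec:gen}

Condition \eqref{eq:star} does not mention Hamming balls, so it transfers more than list decodability.

\begin{cor}
Let $\mathcal T$ be any set of distributions on $\F_q^L$. Suppose that a random linear code of rate $R^*<1$ contains no tuple with type in $\mathcal T$, with probability $1-o(1)$. If $(a+L)/r+\gamma<R^*$, then the same holds for the quasi-cyclic codes of Theorem~\ref{thm:qc}, with the probabilities stated there.
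\end{cor}
\begin{proof}
The proof of Lemma~\ref{lem:entsuff} shows that, under \eqref{eq:star}, every type of an $L$-tuple of codewords occurs with high probability in random linear codes of rate $R^*$, along a sequence of lengths. Now apply Proposition~\ref{prop:ent}.
\end{proof}

This covers list recovery and average-radius list decoding with lists of size $L-1$. Whether $L$ words violate either property depends only on their type.

The cyclic group can also be replaced. Let $\mathcal G$ be a finite group of order coprime to $q$, and let $I$ be a nonzero left ideal of $\cR=\F_q[\mathcal G]$. Encode $x\in I^a$ as $xG$, with $G\in\cR^{a\times r}$ uniform. This is \eqref{eq:enc}, with the $\beta_i$ running over $\mathcal G$.

\begin{proposition}
Let $R'=(a+L)/r+\gamma<1$. This code satisfies \eqref{eq:star} except with probability
\[ C(q,L,\gamma)\Big(\prod_S\big(1-q^{-\gamma r\dim S/2}\big)^{-1}-1\Big), \]
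where $S$ ranges over the isomorphism classes of simple submodules of $I$.
\end{proposition}
\begin{proof}
The proof of Lemma~\ref{lem:prob} uses only that the $\beta_i$ form a group. Let $M$ be a module of dimension $u$. An $L$-tuple that generates a copy of $M$ in $\cR^a$ is specified by $L$ elements of $M$ and a homomorphism $M\to\cR^a$. As in Lemma~\ref{lem:count}, there are at most $q^{au}$ such homomorphisms. So the failure probability is at most $C(q,L,\gamma)\sum_Mq^{-\gamma r\dim M/2}$, summed over the isomorphism classes of nonzero submodules of $I^a$. By Maschke's theorem each $M$ is a direct sum of the modules $S$, which gives the product.
\end{proof}

\section{Conclusion}

Local similarity is not needed for a structured ensemble to list decode like a random linear code. Quasi-cyclic codes of constant index achieve capacity with the same list size. Wozencraft and Toeplitz codes match Theorem~\ref{thm:woo} up to powers of $\log(1/\eps)$.

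Two questions remain open. We do not know whether the logarithms in Theorem~\ref{thm:woz} can be removed. Also, the index in Corollary~\ref{cor:cap} grows as the gap to capacity shrinks, so we have not decided whether an ensemble of one fixed index, such as double-circulant codes, achieves capacity.

\begin{thebibliography}{MRRSW}
\small
\bibitem[BM]{BM} L. Bazzi and S. Mitter. Some randomized code constructions from group actions. \emph{IEEE Trans. Inform. Theory}, 2006.
\bibitem[CGV]{CGV} M. Cheraghchi, V. Guruswami and A. Velingker. Restricted isometry of Fourier matrices and list decodability of random linear codes. \emph{SIAM J. Comput.}, 2013.
\bibitem[CPW]{CPW} C. L. Chen, W. W. Peterson and E. J. Weldon. Some results on quasi-cyclic codes. \emph{Information and Control}, 1969.
\bibitem[GHK]{GHK} V. Guruswami, J. H{\aa}stad and S. Kopparty. On the list-decodability of random linear codes. \emph{IEEE Trans. Inform. Theory}, 2011.
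\bibitem[GM]{GM} V. Guruswami and J. Mosheiff. Punctured low-bias codes behave like random linear codes. \emph{FOCS}, 2022.
\bibitem[GV]{GV} V. Guruswami and S. Vadhan. A lower bound on list size for list decoding. \emph{IEEE Trans. Inform. Theory}, 2010.
\bibitem[HR]{HR} I. Haviv and O. Regev. The restricted isometry property of subsampled Fourier matrices. \emph{SODA}, 2016.
\bibitem[Kas]{Kas} T. Kasami. A Gilbert--Varshamov bound for quasi-cyclic codes of rate $1/2$. \emph{IEEE Trans. Inform. Theory}, 1974.
\bibitem[LW]{LW} R. Li and M. Wootters. Improved list-decodability of random linear binary codes. \emph{IEEE Trans. Inform. Theory}, 2021.
\bibitem[Mas]{Mas} J. L. Massey. \emph{Threshold Decoding}. MIT Press, 1963.
\bibitem[Mon]{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications}, 2008.
\bibitem[MRRSW]{MRRSW} J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas and M. Wootters. LDPC codes achieve list decoding capacity. \emph{FOCS}, 2020. arXiv:1909.06430.
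\bibitem[MRSY]{MRSY} J. Mosheiff, N. Resch, K. Shang and C. Yuan. Randomness-efficient constructions of capacity-achieving list-decodable codes. arXiv:2402.11533, 2024.
\bibitem[Pir]{Pir} P. Piret. An upper bound on the weight distribution of some codes. \emph{IEEE Trans. Inform. Theory}, 1985.
\bibitem[RT]{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem[RV]{RV} M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.}, 2008.
\bibitem[Sil]{Sil} S. Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570, 2026.
\bibitem[Wel]{Wel} E. J. Weldon. Justesen's construction: the low-rate case. \emph{IEEE Trans. Inform. Theory}, 1973.
\bibitem[Woo]{Woo} M. Wootters. On the list decodability of random linear codes with large error rates. \emph{STOC}, 2013. arXiv:1302.2261.
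\bibitem[YZ]{YZ} C. Yuan and R. Zhu. List size bounds for random linear codes: list decoding and average radius list decoding. arXiv:2609.01070, 2026.
\end{thebibliography}
\end{document}
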